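\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Mixed eigenvalues on long cylinders]{A short proof of the gap phenomenon for a mixed eigenvalue problem on long cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chipot, Roy and Shafrir on the first eigenvalue of an elliptic operator with mixed boundary conditions on a cylinder of length $2\ell\to\infty$. The limit is identified by an elementary estimate with error of order $\ell^{-2}$. The gap follows by comparing this error with a gain of order $\ell^{-1}$ given by a single test function. Neither dimension reduction nor decay of eigenfunctions is needed.
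\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded domain $\omega\subset\R^{n-1}$, $n\ge2$, and consider the cylinders $\Omega_\ell=(-\ell,\ell)\times\omega$, $\ell>0$, with coordinates $x=(x_1,X_2)$. Let
\[
A=A(X_2)=\begin{pmatrix} a_{11}(X_2)&A_{12}(X_2)\\ A_{12}^t(X_2)&A_{22}(X_2)\end{pmatrix}
\]
be a symmetric $n\times n$ matrix, measurable, bounded and uniformly elliptic on $\omega$, where $a_{11}$ is a scalar. We write $\mu^1$ for the first Dirichlet eigenvalue of $-\Div(A_{22}\nabla\,\cdot\,)$ on $\omega$, and $W_1$ for its positive eigenfunction with $\int_\omega W_1^2=1$. Our subject is the first eigenvalue $\lambda_\ell^1$ of
\begin{equation}\label{eq:mixed}
\left\{
\begin{aligned}
-\Div(A\nabla u)&=\lambda u&&\text{in }\Omega_\ell,\\
u&=0&&\text{on }(-\ell,\ell)\times\partial\omega,\\
(A\nabla u)\cdot e_1&=0&&\text{on }\{-\ell,\ell\}\times\omega.
\end{aligned}
\right.
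\end{equation}

When the Dirichlet condition is imposed on the two ends as well, the first eigenvalue tends to $\mu^1$, by a result of Chipot and Rougirel \cite{CR}. Chipot, Roy and Shafrir \cite{CRS} discovered that for \eqref{eq:mixed} the limit is smaller than $\mu^1$ exactly when
\begin{equation}\label{eq:con}
A_{12}\cdot\nabla W_1\ \text{ is nonzero on a subset of $\omega$ of positive measure.}
\end{equation}
They also identified the limit. Let $\nu_\infty^+$ and $\nu_\infty^-$ be the infima of the Rayleigh quotient on $(0,\infty)\times\omega$ and $(-\infty,0)\times\omega$, over functions vanishing on the lateral boundary (see Section~\ref{sec:prelim}). The purpose of this note is to give a simple proof of their result, which combines Theorems~\ref{th:gap} and~\ref{th:limit} below.

\begin{maintheorem}[Chipot--Roy--Shafrir]
The limit of $\lambda_\ell^1$ as $\ell\to\infty$ exists and equals $\min(\nu_\infty^+,\nu_\infty^-)$. It is strictly less than $\mu^1$ if \eqref{eq:con} holds. If \eqref{eq:con} fails, then $\lambda_\ell^1=\mu^1$ for every $\ell>0$.
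\end{maintheorem}

The proof in \cite{CRS} begins with the dimension reduction problem $\ell\to0$, whose test functions are then glued into a long cylinder to produce the gap. The gap and the theorem of \cite{CR} give exponential decay of the eigenfunction away from the ends, and the decay gives the value of the limit. When \eqref{eq:con} fails, the limit is identified by a separate argument using Picone's identity. Later work extends these steps. For operators of $p$-Laplacian type, Esposito, Roy and Sk \cite{ERS} obtain the gap by dimension reduction, and Rawat, Roy and Roy \cite{RRR} obtain the decay and the limit. Roy and Shafrir \cite{RS} treat domains growing in several directions, again using decay estimates.

Our observation is that a much weaker statement than the gap is enough. Under \eqref{eq:con}, a fixed perturbation of $W_1$ near one end gives $\lambda_\ell^1\le\mu^1-c/\ell$. On the other hand, for every $A$, the eigenvalue $\lambda_\ell^1$ is within $C/\ell^2$ of $\min(\nu_\infty^+,\nu_\infty^-)$. Since $c/\ell>C/\ell^2$ for large $\ell$, this minimum is less than $\mu^1$.

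The tools are classical. We use Neumann bracketing \cite[Section~XIII.15]{ReedSimon} and the localization formula of Ismagilov, Morgan, Simon and Sigal (see \cite{Simon}), in forms that are verified below. Adding a small local perturbation to the transverse ground state is a device from the theory of waveguides, due to Goldstone and Jaffe \cite{GJ}. Three ideas are already in \cite{CRS}: splitting a function into two pieces, one for each half-cylinder; reading $A_{12}\cdot\nabla W_1$ as the defect of $W_1$ in the Neumann condition; and using the positivity of $W_1$ when this defect vanishes. What we contribute is the way these tools are combined, in particular the comparison of the two rates.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:gap} compares $\lambda_\ell^1$ with $\mu^1$. Section~\ref{sec:limit} compares it with $\nu_\infty^\pm$ and concludes the proof.

\section{Preliminaries}\label{sec:prelim}

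The assumptions on $A$ mean that, for some constants $0<\lambda_A\le C_A$,
\[
\lambda_A|\xi|^2\le A(X_2)\xi\cdot\xi\le C_A|\xi|^2\qquad\text{for all }\xi\in\R^n\text{ and a.e. }X_2\in\omega.
\]
In particular $a_{11}\le C_A$. For an open interval $I$, bounded or not, set
\begin{gather*}
V(I)=\{u\in H^1(I\times\omega):\ u(x_1,\cdot)\in H_0^1(\omega)\text{ for a.e. }x_1\in I\},\\
\lambda(I)=\inf_{0\ne u\in V(I)}\frac{\int_{I\times\omega}A\nabla u\cdot\nabla u}{\int_{I\times\omega}u^2}.
\end{gather*}
For Lipschitz $\omega$, the condition in $V(I)$ says that the trace of $u$ on $I\times\partial\omega$ is zero. We shall not need any regularity of $\partial\omega$. Since $A$ does not depend on $x_1$, translating $I$ does not change $\lambda(I)$. Thus, for every $a\in\R$,
\begin{equation}\label{eq:transl}
\lambda_\ell^1=\lambda\big((a,a+2\ell)\big),\qquad
\nu_\infty^+=\lambda\big((a,\infty)\big),\qquad
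\nu_\infty^-=\lambda\big((-\infty,a)\big).
\end{equation}
It will be convenient to work on the translate $D_\ell=(0,2\ell)\times\omega$ of $\Omega_\ell$, with the space $V_\ell=V\big((0,2\ell)\big)$.

We use two standard facts. First, $W_1\in H_0^1(\omega)$ is positive in $\omega$ (see \cite[Theorem~8.38]{GT}) and satisfies
\begin{equation}\label{eq:W}
\int_\omega A_{22}\nabla W_1\cdot\nabla h=\mu^1\int_\omega W_1h\qquad\text{for all }h\in H_0^1(\omega).
\end{equation}
Second, there is $u_\ell\in V_\ell$ with $u_\ell\ge0$, $u_\ell\not\equiv0$ and
\begin{equation}\label{eq:ul}
\int_{D_\ell}A\nabla u_\ell\cdot\nabla v=\lambda_\ell^1\int_{D_\ell}u_\ell v\qquad\text{for all }v\in V_\ell.
\end{equation}
Indeed, $V_\ell$ embeds compactly in $L^2(D_\ell)$, as one sees by extending by zero in $X_2$ to a box and applying Rellich's theorem. So the Rayleigh quotient has a minimizer, and its absolute value is also a minimizer.

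\section{The gap phenomenon on a finite cylinder}\label{sec:gap}

\begin{theorem}\label{th:gap}
{\rm(i)} If \eqref{eq:con} fails, then $\lambda_\ell^1=\mu^1$ for all $\ell>0$.

{\rm(ii)} If \eqref{eq:con} holds, there is a constant $c>0$ such that
\[
\lambda_\ell^1\le\mu^1-\frac{c}{\ell}\qquad\text{for all }\ell\ge1.
\]
\end{theorem}

\begin{proof}
Put $b=A_{12}\cdot\nabla W_1\in L^2(\omega)$ and
\[
Q_\ell(u,v)=\int_{D_\ell}\big(A\nabla u\cdot\nabla v-\mu^1uv\big),\qquad u,v\in V_\ell.
\]
The form $Q_\ell$ is symmetric. Regard $W_1$ as an element of $V_\ell$ that does not depend on $x_1$, so that $A\nabla W_1=(b,A_{22}\nabla_{X_2}W_1)$. Taking $h=v(x_1,\cdot)$ in \eqref{eq:W} and integrating in $x_1$, we get
\begin{equation}\label{eq:defect}
Q_\ell(W_1,v)=\int_{D_\ell}b\,\partial_{x_1}v\qquad\text{for all }v\in V_\ell.
\end{equation}

(i) If $b=0$ a.e., then \eqref{eq:defect} and \eqref{eq:ul} give
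\[
0=Q_\ell(W_1,u_\ell)=(\lambda_\ell^1-\mu^1)\int_{D_\ell}W_1u_\ell.
\]
The last integral is positive, so $\lambda_\ell^1=\mu^1$.

(ii) Since $b\ne0$ in $L^2(\omega)$, we can choose $g\in C_c^\infty(\omega)$ with $\int_\omega bg=1$. Let $\ell\ge1$ and
\[
\varphi(x)=\max(1-x_1,0)\,g(X_2)\in V_\ell.
\]
By \eqref{eq:defect}, $Q_\ell(W_1,W_1)=0$ and $Q_\ell(W_1,\varphi)=-1$. The number $K=Q_\ell(\varphi,\varphi)$ does not depend on $\ell$, because $\varphi=0$ for $x_1\ge1$. Fix $t>0$ with $tK\le1$, and set $w=W_1+t\varphi$. Then
\[
Q_\ell(w,w)=-2t+t^2K\le-t,\qquad
\int_{D_\ell}w^2\le4\ell+2t^2\int_\omega g^2\le M\ell,
\]
with $t$ and $M$ independent of $\ell$. In particular $w\ne0$, and
\[
\lambda_\ell^1-\mu^1\le\frac{Q_\ell(w,w)}{\int_{D_\ell}w^2}\le-\frac{t}{M\ell}.\qedhere
\]
\end{proof}

\section{Identification of the limit}\label{sec:limit}

The next estimate holds whether or not \eqref{eq:con} does.

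\begin{theorem}\label{th:limit}
Let $\nu=\min(\nu_\infty^+,\nu_\infty^-)$. For every $\ell>0$,
\begin{equation}\label{eq:two}
\lambda_\ell^1\le\nu\le\lambda_\ell^1+\frac{\pi^2C_A}{16\,\ell^2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $J$ be $(0,\infty)$ or $(-\infty,0)$, and let $u\in V(J)$. Cut $J$ into consecutive intervals $I_1,I_2,\dots$ of length $2\ell$. The restriction of $u$ to $I_j\times\omega$ belongs to $V(I_j)$, so by \eqref{eq:transl},
\[
\lambda_\ell^1\int_{I_j\times\omega}u^2\le\int_{I_j\times\omega}A\nabla u\cdot\nabla u.
\]
Summing over $j$ gives $\lambda_\ell^1\le\lambda(J)$, which proves the first inequality.

For the second, let $u\in V_\ell$, put $k=\pi/(4\ell)$, and define
\[
v^+=u\cos kx_1,\qquad v^-=u\sin kx_1\qquad\text{on }D_\ell.
\]
Then $(v^+)^2+(v^-)^2=u^2$ and
\[
\nabla v^+=(\cos kx_1)\nabla u-(\sin kx_1)\,ku\,e_1,\qquad
\nabla v^-=(\sin kx_1)\nabla u+(\cos kx_1)\,ku\,e_1.
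\]
The cross terms cancel in the following sum:
\begin{equation}\label{eq:ims}
A\nabla v^+\cdot\nabla v^++A\nabla v^-\cdot\nabla v^-=A\nabla u\cdot\nabla u+k^2a_{11}u^2.
\end{equation}
Now $v^+$ vanishes at $x_1=2\ell$ and $v^-$ vanishes at $x_1=0$. Extended by zero, they therefore belong to $V\big((0,\infty)\big)$ and $V\big((-\infty,2\ell)\big)$, respectively. By \eqref{eq:transl} and \eqref{eq:ims},
\[
\nu\int_{D_\ell}u^2\le\nu_\infty^+\int_{D_\ell}(v^+)^2+\nu_\infty^-\int_{D_\ell}(v^-)^2
\le\int_{D_\ell}A\nabla u\cdot\nabla u+k^2C_A\int_{D_\ell}u^2.
\]
Taking the infimum over $u$ with $\int_{D_\ell}u^2=1$ yields $\nu\le\lambda_\ell^1+k^2C_A$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By \eqref{eq:two}, $\lambda_\ell^1\to\nu$ as $\ell\to\infty$. If \eqref{eq:con} holds, then \eqref{eq:two} and Theorem~\ref{th:gap}(ii) give, for $\ell$ large enough,
\[
\nu\le\mu^1-\frac{c}{\ell}+\frac{\pi^2C_A}{16\,\ell^2}<\mu^1.
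\]
If \eqref{eq:con} fails, then $\lambda_\ell^1=\mu^1$ for all $\ell>0$ by Theorem~\ref{th:gap}(i).
\end{proof}

\begin{remark}
Although $\varphi$ is supported near the left end of $D_\ell$, the argument does not say which of $\nu_\infty^+$ and $\nu_\infty^-$ is less than $\mu^1$, since $W_1+t\varphi$ is present at both ends. For that question, and for the behavior of the eigenfunctions, we refer to \cite[Sections~5 and~6]{CRS}.
\end{remark}

\end{document}
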